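\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{Div}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{\bf Remark}

\title[The Boltzmann--Poisson system]
{Global classical solutions for the three dimensional Boltzmann--Poisson
system via Strichartz estimates on level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the regularity of large solutions of the Vlasov--Poisson system with
a linear collision operator of relaxation type. This transport-scattering
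equation is a standard model for charge transport in semiconductors and
plasmas. The collisions destroy the $L^\infty$ bound on which the collisionless
theory rests, and in three dimensions only renormalized solutions were known
for large data.

We prove that classical solutions are global, for data of any size and for both
signs of the force, when the collision frequency is $O(|v|^{-1})$ at large
speeds. This includes the Coulomb rate $|v|^{-3}$. For merely bounded
frequencies we show that the solution continues while the density stays in
$L^{3/2}_{t,x}$, and we prove global existence for all axisymmetric data in the
repulsive case. Constant frequency without symmetry remains open.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Boltzmann--Poisson system in three dimensions and
establishes global regularity for large data under various assumptions on the
scattering kernel. The system describes charged particles which move in their
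own field and collide with a background at fixed temperature. It is the basic
kinetic model for electrons in a non-degenerate semiconductor \cite{MRS}.

For the distribution function $f(t,x,v)$, with $x,v\in\R^3$, and the field
$E(t,x)$, the equations are
\begin{subequations}\label{BP}
\begin{align}
&\partial_t f+v\cdot\nabla_x f+E\cdot\nabla_v f
   =\int k(v,v')f(t,x,v')\,dv'-\nu(v)f, \label{BP1}\\
&E=\pm\frac{x}{4\pi|x|^3}*\rho,\qquad \rho=\int f\,dv, \label{BP2}\\
&f(0,x,v)=f_0(x,v).
\end{align}
\end{subequations}
The sign $+$ is repulsive and the sign $-$ is attractive. The collision
frequency is $\nu(v)=\int k(v',v)\,dv'$, so the total mass is conserved. We
write $\jp v=(1+|v|^2)^{1/2}$. Throughout, $k$ and $f_0$ are nonnegative $C^1$
functions such that, for every $N$,
\begin{equation}\label{H0}
k(v,v')+|\nabla k(v,v')|\le C_N\jp v^{-N},\qquad
f_0+|\nabla f_0|\le C_N\jp x^{-N}\jp v^{-N}.
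\end{equation}
A \emph{classical solution} is a nonnegative $C^1$ solution for which $f(t)$
obeys the second bound in \eqref{H0}, locally uniformly in time. The main
example is the relaxation operator
\begin{equation}\label{relax}
k(v,v')=\frac{\nu(v)M(v)\nu(v')}{\int\nu M},\qquad
\nu(v)=\jp v^{-\kappa},\quad\kappa\ge0,
\end{equation}
where $M$ is a Maxwellian. Scatterers with potential $|x|^{-s}$ give a
frequency of order $|v|^{1-4/s}$. Thus $\kappa=3$ corresponds to charged
impurities and $\kappa=1$ to dipoles, while $\kappa=0$ is the constant
relaxation time model.

The large data theory is complete in the situations where $f$ is bounded a
priori. For $k=0$, global classical solutions were obtained in \cite{Pf,LP},
and both proofs use the conservation of $\|f\|_{L^\infty}$. If the collision
operator contains the Pauli factors then $0\le f\le1$, and smooth solutions
were constructed in \cite{Po} in low dimensions and in \cite{An} in dimension
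three.

For the linear operator this bound is lost. The gain term in \eqref{relax} is
bounded on $L^p$ exactly when $\nu\in L^{p'}$, which for $0<\kappa<3$ means
\[
p<\frac{3}{3-\kappa},
\]
and it is unbounded on $L^\infty$ for all $\kappa\le3$. Gaussian weights would
repair this, but the force term does not respect them. In one dimension the
field is controlled by the mass and one can work with bounded solutions
\cite{BT}. In several dimensions the available estimates are those given by
the mass and the free energy, which lead to the renormalized solutions of
\cite{MT}. To our knowledge, global regularity for large data in three
dimensions was not known for any $\kappa\le3$. The difficulty is a feedback
loop. The field spreads the particles over a large range of velocities. The
collisions return them to velocities of order one, where $f$ increases, and a
larger $f$ allows a stronger field.

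We discard the loss term and close a Gronwall inequality for the gain term with
a space-time estimate on the density. This scheme was used for kinetic models
of chemotaxis in \cite{CMPS} and, with the Strichartz estimates of \cite{CP},
in \cite{BCGP}, where the characteristics are straight lines. Here they are
bent by the unknown field, and we use instead the compensated integrability of
Serre \cite{Se1,Se2}. Wang \cite{W} recently applied that theory to the kinetic
tensor of the collisionless equation and obtained a critical density estimate.
Proposition \ref{strichartz} below is an estimate of this kind, and we do not
claim it as new. The new point is to apply it separately to each level set of
a majorant of $f$ which is constant along characteristics. The small volume of
the high level sets compensates for the large impulse they may receive, so the
resulting bound is linear in their volume.

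Our main result needs neither smallness nor symmetry, and its proof does not
use the energy.

\begin{theorem}\label{thm1}
Assume \eqref{H0} and
\begin{equation}\label{H1}
k(v,v')\le C\jp v^{-4}\jp{v'}^{-1}.
\end{equation}
Then, for either sign in \eqref{BP2}, the Cauchy problem \eqref{BP} has a
unique global classical solution. In particular this holds for \eqref{relax}
with any $\kappa\ge1$.
\end{theorem}

The exponent $\kappa=1$ is critical in the following sense. The gain term is
then bounded on $L^p$ only for $p<3/2$, and $L^{3/2}$ is the space left
invariant by the scaling $f\mapsto\lambda^2f(\lambda t,\lambda x,v)$ of the
Vlasov--Poisson system. The proof goes through a continuation criterion which
does not require \eqref{H1}.

\begin{theorem}\label{thm2}
Assume \eqref{H0}, with either sign in \eqref{BP2}. If the maximal classical
solution has a finite lifespan $T^*$, then
\[
\int_0^{T^*}\|E(t)\|_{L^3}^{3/2}\,dt=\infty
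\qquad\text{and}\qquad
\int_0^{T^*}\!\!\int\rho^{3/2}\,dx\,dt=\infty.
\]
\end{theorem}

We are not able to remove \eqref{H1} for general data. In the repulsive case we
can bound $\rho$ in $L^{4/3}_{t,x}$ (Proposition \ref{fourthirds}), which is
short of this criterion. Our last result removes \eqref{H1} under axial
symmetry. The data need not vanish near the axis or at small angular momentum.

\begin{theorem}\label{thm3}
Assume \eqref{H0} and take the repulsive sign in \eqref{BP2}. Suppose that
$f_0(Ox,Ov)=f_0(x,v)$ and $k(Ov,Ov')=k(v,v')$ for every rotation $O$ about the
$x_3$-axis. Then \eqref{BP} has a unique global classical solution. In
particular this holds for \eqref{relax} with $\kappa=0$.
\end{theorem}

\section{Strichartz estimates and local existence}

This section contains the tools used in the proofs. The first one is Serre's
inequality; the version on the whole space is also stated in
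\cite[Theorem 3.1]{W}.

\begin{proposition}[Compensated integrability, \cite{Se1,Se2}]
Let $A\in L^1(\R^{1+d})$ take values in the positive semi-definite symmetric
matrices of size $1+d$, and suppose that its row-wise divergence is a finite
measure. Then
\[
\int_{\R^{1+d}}(\det A)^{1/d}\le C_d\,\|\Div A\|_{\mathcal M}^{1+1/d}.
\]
\end{proposition}

We regard the first variable as time. Suppose that the first component of
$\Div A$ has total variation at most $m_0$, and the others at most $m_1$.
Applying the proposition to $DA(\lambda t,x)D$, where
$D=\operatorname{diag}(1,\lambda,\dots,\lambda)$, gives
$\lambda\int(\det A)^{1/d}\le C(m_0+\lambda m_1)^{1+1/d}$. With
$\lambda=m_0/m_1$ we get
\begin{equation}\label{serre}
\int(\det A)^{1/d}\le C\,m_0^{1/d}\,m_1 .
\end{equation}

Next let $h\ge0$ be a function on $\R^d$ with finite second moment and mass
$\varrho>0$. Let $\bar v$ and $\Sigma$ be the mean and the covariance matrix of
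$h/\varrho$, and put $\Theta=(\det\Sigma)^{1/d}$. Then, for $1<q\le\infty$,
\begin{equation}\label{cov}
\Big(\det\int(1,v)\otimes(1,v)\,h\,dv\Big)^{1/d}=\varrho^{1+1/d}\,\Theta,
\qquad
\varrho\le C\|h\|_{L^q}\,\Theta^{d/(2q')}.
\end{equation}
The identity follows by taking a Schur complement. For the inequality, the
ellipsoid $\{(v-\bar v)\cdot\Sigma^{-1}(v-\bar v)\le2d\}$ has volume
$C\Theta^{d/2}$ and carries at least half of the mass, so H\"older's inequality
applies.

\begin{proposition}[Strichartz estimate]\label{strichartz}
Let $\sigma$ be a measure of mass $\mu<\infty$ on a family of $C^2$ curves
$\xi:I\to\R^d$, where $I$ is a compact interval, and assume
$\int\max_I|\dot\xi|^2d\sigma<\infty$. Suppose that for every $s\in I$ the
image of $\sigma$ under $\xi\mapsto(\xi(s),\dot\xi(s))$ has a density
$h(s,x,v)\le B$. Then $\varrho=\int h\,dv$ satisfies
\[
\int_I\!\int\varrho^{1+3/d}\,dx\,ds\le C\,B^{2/d}\mu^{1/d}
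\int\Big(\max_I|\dot\xi|+\int_I|\ddot\xi|\,ds\Big)d\sigma .
\]
\end{proposition}

\begin{proof}
Take $A=\one_I(s)\int(1,v)\otimes(1,v)\,h\,dv$. For a test function $\varphi$,
\[
\int A\,\nabla_{s,x}\varphi
=\int\!\!\int_I(1,\dot\xi(s))\,\frac{d}{ds}\varphi(s,\xi(s))\,ds\,d\sigma .
\]
Integrating by parts, we see that \eqref{serre} applies with $m_0=2\mu$ and
$m_1=\int(2\max|\dot\xi|+\int_I|\ddot\xi|)\,d\sigma$. By \eqref{cov} with
$q=\infty$ we have $(\det A)^{1/d}\ge cB^{-2/d}\varrho^{1+3/d}$.
\end{proof}

Estimates on level sets are naturally summed in the Lorentz norms
\[
\|h\|_{p,1}=\int_0^\infty\big|\{|h|>a\}\big|^{1/p}\,da,\qquad 1<p<\infty .
\]
These are Banach function norms \cite{BS}, so Minkowski's integral inequality
holds for them. The layer cake formula gives $\|h\|_{L^p}\le\|h\|_{p,1}$ and,
on a product of measure spaces,
\begin{equation}\label{tensor}
\|h\otimes\psi\|_{p,1}\le\|h\|_{p,1}\|\psi\|_{p,1}.
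\end{equation}

\begin{proposition}
Let $\varrho\ge0$ and $\mu=\int\varrho$. For $1<p<q<\infty$ and $\Lambda>0$,
\begin{equation}\label{lor1}
\|\varrho\|_{p,1}\le C\Lambda^{1/p'}\mu^{1/p}
   +C\Lambda^{1-q/p}\|\varrho\|_{L^q}^{q/p}.
\end{equation}
In particular $\|\varrho\|_{p,1}\le C(\mu+\|\varrho\|_{L^q})$. For
$\Lambda\ge e$,
\begin{equation}\label{lor2}
\|\min(\varrho,\varrho^{2/3})\|_{3/2,1}\le C(\log\Lambda)^{1/3}\mu^{2/3}
   +C\Lambda^{-2/3}\|\varrho\|_{L^2}^{4/3}.
\end{equation}
\end{proposition}

\begin{proof}
Let $m(a)=|\{\varrho>a\}|$. For \eqref{lor1}, use $m(a)\le\mu/a$ when
$a<\Lambda$ and $m(a)\le\|\varrho\|_{L^q}^q/a^q$ when $a>\Lambda$. The left
side of \eqref{lor2} is at most
\[
\int_0^1m^{2/3}\,da+\int_1^\Lambda m^{2/3}a^{-1/3}\,da
 +\int_\Lambda^\infty m^{2/3}a^{-1/3}\,da .
\]
The first and third integrals are treated as before, with $q=2$. By H\"older's
inequality the second is at most
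$(\int m\,da)^{2/3}(\log\Lambda)^{1/3}$, and $\int m\,da=\mu$.
\end{proof}

We finish with the local theory, which follows the collisionless case
\cite{Re}.

\begin{proposition}[Local existence]\label{local}
Under \eqref{H0} there is a unique maximal classical solution, defined on an
interval $[0,T^*)$. If $T^*<\infty$ then
$\int_0^{T^*}\|E\|_{L^\infty}dt=\infty$.
\end{proposition}

\begin{proof}
For $N\ge4$ set $w_N=(\jp x+\jp v)^N\jp v^4$, $|h|_N=\sup w_N|h|$ and
$D_N=e+|f|_N+|\nabla_{x,v}f|_N$. Since $\int|h|\,dv\le C|h|_N\jp x^{-N}$, the
gain operator $K$ satisfies $|Kh|_N+|\nabla_vKh|_N\le C_N|h|_N$. It commutes
with $\nabla_x$, and $\nu,\nabla\nu$ are bounded.

Let a field be given, with $E$ and $\nabla_xE$ bounded and continuous. Along
its characteristics $|\frac d{dt}\log w_N|\le C_N(1+\|E\|_{L^\infty})$.
Iterating Duhamel's formula gives a nonnegative $C^1$ solution of the linear
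equation \eqref{BP1}, with
\begin{align}
|f(t)|_N&\le|f_0|_N\exp\Big(C_N\int_0^t(1+\|E\|_{L^\infty})\,ds\Big),
   \label{loc1}\\
\log D_N(t)&\le\log D_N(0)+C_N
   +C_N\int_0^t(1+\|E\|_{W^{1,\infty}})\,ds. \label{loc2}
\end{align}
Conversely, by the standard potential estimates \cite{Re}, the field generated
by $f$ satisfies
\begin{equation}\label{loc3}
\|E\|_{L^\infty}\le C|f|_4,\qquad
\|\nabla E\|_{L^\infty}\le C(1+|f|_4)\log D_4 .
\end{equation}
Define iterates $f^n$ by alternating these two steps. By \eqref{loc1} and
\eqref{loc3}, $|f^n|_4$ is bounded on a time interval which depends only on
$|f_0|_4$. There $\log D_4^{n+1}(t)\le C+C\int_0^t\log D_4^n$, so $D_4^n$ is
bounded, and then so is every $D_N^n$. The equation for a difference gives
\[
|f^{n+1}(t)-f^n(t)|_4\le C\int_0^t|f^n-f^{n-1}|_4\,ds .
\]
Hence the iterates converge. Their densities converge in $L^1\cap C^{1/2}$, so
the fields converge uniformly together with their gradients. The limit
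therefore solves the linear equation with its own field and is a classical
solution. The difference estimate also gives uniqueness. The last assertion
follows from \eqref{loc1} with $N=4$.
\end{proof}

\section{Global existence for large data without symmetry}\label{sec3}

Here we prove Theorems \ref{thm2} and \ref{thm1}, in this order. In the rest of
the paper we suppose that $T^*<\infty$ and we consider times $t<T^*$. Constants
$C$ may depend on $f_0$, $k$, $T^*$ and the exponents involved, but never on
$t$. We write $L^p_{t,x}$ for $L^p((0,t)\times\R^3)$ and set
\[
\EE_q(t)=1+\|E\|_{L^{3/2}(0,t;L^q(\R^3))}.
\]

Let $Z(s,z)=(X,V)(s,z)$ be the characteristic flow, with $Z(0,z)=z$. It
preserves Lebesgue measure. Let $G=\int k(v,v')f(v')\,dv'$ be the gain term, so
that $G\le C_N\jp v^{-N}\rho$. Define
\begin{gather*}
F_t(z)=f_0(z)+\int_0^tG(s,Z(s,z))\,ds,\\
u_t(z)=\min_{0\le s\le t}\jp{V(s,z)},\qquad
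P_t(z)=u_t(z)+\int_0^t|E(s,X(s,z))|\,ds .
\end{gather*}
For $s\le t$ we have $f(s,Z(s,z))\le F_s(z)\le F_t(z)$ and
$\jp{V(s,z)}\le P_t(z)$. Since $u_t\le\jp{V(s)}$, conservation of mass gives
\begin{equation}\label{mom}
\int F_t\,u_t^N\,dz\le\iint\jp v^Nf_0+\int_0^t\!\!\iint\jp v^NG\le C_N .
\end{equation}

For a function $g(z)\ge0$, let
$\rho[g](s,x)=\int g(Z(s)^{-1}(x,v))\,dv$ be the density obtained by
transporting $g$ with the flow. We call $g$ \emph{admissible} if
$0\le g\le\min(1,F_t)$. Its mass $\mu=\int g$ is then at most $C$. We apply
Proposition \ref{strichartz} to the curves $X(\cdot,z)$ with $d\sigma=g\,dz$.
The moment condition holds by \eqref{mom}, because $E$ is bounded on $[0,t]$.
The result is
\begin{equation}\label{S}
\|\rho[g]\|_{L^2_{t,x}}^2\le C\mu^{1/3}\int gP_t\,dz .
\end{equation}

We cut $F_t$ into the admissible layers
\[
g_{t,\lambda}=\min(1,F_t)\quad(0<\lambda<1),\qquad
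g_{t,\lambda}=\one_{\{F_t>\lambda\}}\quad(\lambda\ge1),
\]
whose masses we denote by $\mu_{t,\lambda}$. They increase with $t$, and
$F_t=\int_0^\infty g_{t,\lambda}\,d\lambda$. Put $Y_p(t)=1+\|F_t\|_{p,1}$,
which is finite and nondecreasing. Then
\begin{equation}\label{layers}
\rho(s)\le\int_0^\infty\rho[g_{t,\lambda}](s)\,d\lambda\quad(s\le t),\qquad
\int_0^\infty\mu_{t,\lambda}^{1/p}\,d\lambda\le CY_p(t).
\end{equation}

The right side of \eqref{S} contains the impulse $\iint|E|\rho[g]$, which can
in turn be estimated by the left side.

\begin{lemma}\label{impulse}
Let $3\le q<\infty$ and $n=\frac32(q-1)$. Every admissible $g$ of mass $\mu$
satisfies
\begin{equation}\label{imp}
\int gP_t\,dz\le C\,\EE_q(t)^{q'}\mu^{1-1/n}.
\end{equation}
In particular,
\begin{equation}\label{linear}
\|\rho[g]\|_{L^2_{t,x}}^2\le C\,\EE_3(t)^{3/2}\mu .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal I=\int gP_t<\infty$. H\"older's inequality and \eqref{mom} give
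$\int gu_t\le C\mu^{1-1/n}$. By interpolation,
$\|\rho[g](s)\|_{L^{q'}}\le\mu^{1-2/q}\|\rho[g](s)\|_{L^2}^{2/q}$. Since
$q'\le3/2$, it follows from \eqref{S} that
\[
\int_0^t\!\!\int|E|\rho[g]
\le C\EE_q\,\mu^{1-2/q}\|\rho[g]\|_{L^2_{t,x}}^{2/q}
\le C\EE_q\,\mu^{1-\frac5{3q}}\,\mathcal I^{1/q}.
\]
We add the two bounds and use Young's inequality. As
$q'(1-\frac5{3q})=1-\frac1n$, this proves \eqref{imp}. For $q=3$ we have $n=3$,
and \eqref{linear} follows from \eqref{S}.
\end{proof}

When $q>3$ we gain a power of $\mu$, and this starts a bootstrap. The
polynomial dependence in the next lemma will be needed in Section \ref{sec4}.

\begin{lemma}\label{boot}
For $3<q<\infty$,
\[
\|\rho\|_{L^{13/4}_{t,x}}+\int_0^t\|E\|_{L^\infty}\,ds\le C\,\EE_q(t)^C .
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{step}
R:=\|\rho\|_{L^p_{t,x}}\le C\EE_q^C
\qquad\text{if}\qquad 2\le p<\frac32+\frac q6 .
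\end{equation}
The upper bound on $p$ means that $3p-5<n/3$. Fix $\eta\in(0,\frac13)$ with
$3p-5<n(\frac13-\eta)$.

Let $g$ be admissible, with mass $\mu$. Split it into the admissible pieces
$g_j=g\one_{\{2^j\le P_t<2^{j+1}\}}$, $j\ge0$, with masses $\mu_j\le\mu$.
Applied to $g_j$, estimate \eqref{imp} gives $\mu_j\le C\EE_q^C2^{-jn}$. The
speeds on the support of $g_j$ are less than $2^{j+1}$, so
$\rho[g_j]\le C2^{3j}$. Together with \eqref{S} this yields
\[
\|\rho[g_j]\|_{L^p_{t,x}}^p\le C\,2^{3j(p-2)}\,2^j\mu_j^{4/3}
\le C\EE_q^C\,\mu^{1+\eta}\,2^{j(3p-5-n(\frac13-\eta))}.
\]
Summing the $p$-th roots, we obtain
$\|\rho[g]\|_{L^p_{t,x}}\le C\EE_q^C\mu^{(1+\eta)/p}$.

By the definition of $F_t$ we have $\|F_t\|_{L^p}\le C(1+R)$. Hence, for
$\lambda\ge1$,
\[
\mu_{t,\lambda}^{1/p}\le C(1+R)/\lambda,\qquad \mu_{t,\lambda}\le C/\lambda .
\]
Using \eqref{layers} and splitting the integral at any $b\ge1$, we find
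\[
R\le C\EE_q^C\int_0^\infty\mu_{t,\lambda}^{(1+\eta)/p}\,d\lambda
\le C\EE_q^C\big(b+b^{-\eta/p}(1+R)\big).
\]
We take for $b$ a large power of $2\EE_q$ and absorb the last term. This proves
\eqref{step}.

For $\frac32\le p<3$ the Hardy--Littlewood--Sobolev inequality gives
\begin{equation}\label{HLS}
\EE_{3p/(3-p)}\le1+C\|\rho\|_{L^p_{t,x}}.
\end{equation}
We now apply \eqref{step} three times. With the given $q$ and $p=2$ it bounds
$\EE_6$. With $(q,p)=(6,\frac{12}5)$ it bounds $\EE_{12}$. With
$(q,p)=(12,\frac{13}4)$ it gives the stated bound on $\rho$. Finally
$\|E\|_{L^\infty}\le C(\|\rho\|_{L^1}+\|\rho\|_{L^{13/4}})$.
\end{proof}

At $q=3$ there is no gain in $\mu$. But \eqref{linear} is linear in $\mu$, and
this is enough to propagate the norms $Y_p$ with $p<2$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that $\EE_3(t)\le C$ for all $t<T^*$, and let $p=7/4$. By the
definition of $F_t$ and \eqref{tensor},
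\[
Y_p(t)\le C+C\int_0^t\|\rho(s)\|_{p,1}\,ds .
\]
We use \eqref{layers} with $t$ replaced by $s$, then \eqref{lor1} with $q=2$,
and $g_{s,\lambda}\le g_{t,\lambda}$ in the second term. This gives
\[
\|\rho(s)\|_{p,1}\le C\Lambda^{1/p'}Y_p(s)
+C\Lambda^{1-2/p}\int_0^\infty
   \|\rho[g_{t,\lambda}](s)\|_{L^2}^{2/p}\,d\lambda .
\]
By H\"older's inequality in time and \eqref{linear},
$\int_0^t\|\rho[g_{t,\lambda}]\|_{L^2}^{2/p}ds\le C\mu_{t,\lambda}^{1/p}$.
Therefore
\[
Y_p(t)\le C+C\Lambda^{1/p'}\int_0^tY_p(s)\,ds+C\Lambda^{1-2/p}Y_p(t).
\]
Since $p<2$, a large constant $\Lambda$ lets us absorb the last term, and
Gronwall's inequality gives $Y_p\le C$.

For admissible $g$ we have
$\iint\rho[g]^p\le\iint(\rho[g]+\rho[g]^2)\le C\mu$. By \eqref{layers} it
follows that $\|\rho\|_{L^p_{t,x}}\le CY_p\le C$. Now \eqref{HLS} bounds
$\EE_{21/5}$, and Lemma \ref{boot} contradicts Proposition \ref{local}. This
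proves the first assertion. The second follows from \eqref{HLS} with $p=3/2$.
\end{proof}

The proof of Theorem \ref{thm1} rests on two observations about the critical
norm $Y_{3/2}$. First, the dependence on $\EE_3$ in \eqref{linear} is weak
enough for $Y_{3/2}$ to control $\EE_3$ polynomially, without any smallness.
Second, under \eqref{H1} the gain term fails to be bounded in $L^{3/2,1}$ only
by the cube root of a logarithm.

\begin{proof}[Proof of Theorem \ref{thm1}]
Write $Y=Y_{3/2}$. For admissible $g$, the Cauchy--Schwarz inequality and
\eqref{linear} give
\[
\int_0^t\!\!\int\rho[g]^{3/2}\le(t\mu)^{1/2}\|\rho[g]\|_{L^2_{t,x}}
\le C\EE_3^{3/4}\mu .
\]
By \eqref{HLS} and \eqref{layers} we deduce that
$\EE_3\le1+C\EE_3^{1/2}Y$. Hence
\begin{equation}\label{EY}
\EE_3(t)\le CY(t)^2,\qquad
\|\rho[g_{t,\lambda}]\|_{L^2_{t,x}}^2\le CY(t)^3\mu_{t,\lambda}.
\end{equation}

Hypothesis \eqref{H1} says that $G\le C\jp v^{-4}\bar\rho$, where
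$\bar\rho=\int\jp v^{-1}f\,dv$. Thus
\[
Y(\tau)\le C+C\int_0^\tau\|\bar\rho(s)\|_{3/2,1}\,ds .
\]
If $0\le h\le1$ and $\varrho=\int h\,dv$, then
$\int\jp v^{-1}h\,dv\le C\min(\varrho,\varrho^{2/3})$, as one sees by splitting
the integral at $|v|=\varrho^{1/3}$. We apply this to the transported layers
$g_{s,\lambda}$ and use \eqref{lor2}. For $s\le t$ we obtain
\[
\|\bar\rho(s)\|_{3/2,1}\le C(\log\Lambda)^{1/3}Y(s)
+C\Lambda^{-2/3}\int_0^\infty
   \|\rho[g_{t,\lambda}](s)\|_{L^2}^{4/3}\,d\lambda .
\]
By \eqref{EY},
$\int_0^t\|\rho[g_{t,\lambda}]\|_{L^2}^{4/3}ds
\le CY(t)^2\mu_{t,\lambda}^{2/3}$. So for all $\tau\le t$ and $\Lambda\ge e$,
\[
Y(\tau)\le C+C(\log\Lambda)^{1/3}\int_0^\tau Y(s)\,ds
  +C\Lambda^{-2/3}Y(t)^3 .
\]
Fix $t$ and choose $\Lambda=eY(t)^{9/2}$, which makes the last term bounded.
Gronwall's inequality in $\tau$ then gives
\[
\log Y(t)\le C+C\big(1+\log Y(t)\big)^{1/3}.
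\]
Thus $Y$ is bounded on $[0,T^*)$, and so is $\EE_3$ by \eqref{EY}. This
contradicts Theorem \ref{thm2}.
\end{proof}

\begin{remark}
The a priori estimates of this section use \eqref{BP2} only through the
inequality $|E|\le C|x|^{-2}*\rho$. For $\kappa<1$ the logarithm in
\eqref{lor2} is replaced by a power of $\Lambda$, and the last step fails.
\end{remark}

\section{Global existence for axisymmetric data with bounded frequency}
\label{sec4}

In this section the force is repulsive and \eqref{H1} is not assumed. The
energy identity reads
$\frac d{dt}(\iint|v|^2f+\int|E|^2)=\iint|v|^2(G-\nu f)\le C$. Hence
\begin{equation}\label{energy}
\iint\jp v^2f\,dx\,dv\le C,\qquad \iint|v|\,(G+\nu f)\,dx\,dv\le C .
\end{equation}

For axisymmetric solutions a Morawetz identity bounds the field in $L^2$ of the
meridian half-plane. This is the norm required by the two dimensional case of
Proposition \ref{strichartz}. To project the characteristics on the half-plane
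we have to integrate out the angular momentum $\ell$. The scale invariant
weight $1/|\ell|$ just fails to be integrable. Truncating it costs a logarithm,
which Lemma \ref{boot} allows us to absorb.

\begin{proof}[Proof of Theorem \ref{thm3}]
By uniqueness the solution is axisymmetric. We use cylindrical coordinates
$(r,\theta,x_3)$ and write $y=(r,x_3)\in\HH=(0,\infty)\times\R$. Then
$E_\theta=0$, and $\ell=rv_\theta$ is constant along characteristics. Fix
$t<T^*$ and set
\[
p=\tfrac94,\qquad q=\tfrac32p=\tfrac{27}8,\qquad \EE=\EE_q(t).
\]
By Lemma \ref{boot} and Proposition \ref{local}, it suffices to show that
$\EE\le C$.

\smallskip
\emph{Step 1. Two estimates on the field.} The function
$a=(\beta^2+r^2)^{1/2}$ is convex on $\R^3$, and $|\nabla a|\le1$. By
\eqref{energy},
\[
\frac d{ds}\iint v\cdot\nabla a\,f\ge\int\rho E\cdot\nabla a-C .
\]
Integrating in time and letting $\beta\to0$ gives
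$\int_0^t\int\rho E_r\le C$. We have
$r\rho=\partial_r(rE_r)+r\partial_3E_3$ and $\partial_3E_r=\partial_rE_3$. An
integration by parts therefore shows that
$\int\rho E_r\,dx=\pi\int_\HH|E|^2dy$, so
\begin{equation}\label{mor}
\int_0^t\!\!\int_\HH|E|^2\,dy\,ds\le C .
\end{equation}

Next put $\bar y'=(-r',x_3')$. The mean of $|x-x'|^{-2}$ over $\theta'$ equals
$|y-y'|^{-1}|y-\bar y'|^{-1}$, and $|y-\bar y'|\ge\max(r,|y-y'|)$. Hence
\[
r^{1/q}|E(y)|\le\frac12\int_\HH\frac{r'\rho(y')}{|y-y'|^{2-1/q}}\,dy'.
\]
Since $\frac1q=\frac1p-\frac1{2q}$, the Hardy--Littlewood--Sobolev inequality
in the plane gives
\begin{equation}\label{HLS2}
\|E\|_{L^q(\R^3)}\le C\|r\rho\|_{L^p(\HH)} .
\end{equation}

\smallskip
\emph{Step 2. A weighted norm.} For $0<\delta\le1/e$ let
\[
\omega(\ell)=\frac1{(|\ell|+\delta)(1+\delta|\ell|)},\qquad
J=\log\frac1\delta,\qquad\text{so that}\quad\int_\R\omega\,d\ell\le CJ .
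\]
The measure $\omega\,dx\,dv$ is invariant under the flow. Denote by
$\|h\|_*$ the $L^{p,1}$ norm of $h/\omega$ with respect to this measure. Since
$1/\omega\le2|\ell|+\delta\jp x^2\jp v^2$, we have
\[
G/\omega\le C\jp v^{-4}\big(|v_\theta|\,r\rho+\delta\jp x^2\rho\big).
\]
For the first term we use $\omega\,dx\,dv\le dy\,d\theta\,dv/|v_\theta|$,
noting that $|v_\theta|\jp v^{-4}$ is bounded and integrable with respect to
$dv/|v_\theta|$. For the second we use $\omega\le1/\delta$. By \eqref{tensor},
\begin{equation}\label{source}
\|G(s)\|_*\le C\|r\rho(s)\|_{L^{p,1}(\HH)}
+C\delta^{1/p'}\|\jp x^2\rho(s)\|_{L^{p,1}(\R^3)} .
\end{equation}
The same argument gives $\|f_0\|_*\le C$. These constants do not depend on
$\delta$.

To bound the last term, let $M_m=\iint(\jp x+\jp v)^mf$. Then
$\dot M_m\le CM_m+C\|E\|_{L^\infty}M_m^{1-1/m}$, so $M_m\le C\EE^C$ by Lemma
\ref{boot}. By \eqref{lor1} and H\"older's inequality,
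\[
\|\jp x^2\rho\|_{p,1}\le C\big(M_2+\|\jp x^2\rho\|_{L^3}\big)
\le C\big(M_{54}+\|\rho\|_{L^{13/4}}\big).
\]
The integral of this over $(0,t)$ is at most $C\EE^C$, again by Lemma
\ref{boot}. We can therefore fix $\delta=(e\EE)^{-C_0}$, with a large constant
$C_0$, so that the last term of \eqref{source} has integral at most $1$ over
$(0,t)$. Then
\begin{equation}\label{J}
J=C_0(1+\log\EE).
\end{equation}

\smallskip
\emph{Step 3. The estimate on a short interval.} Let $0<\eps\le1$. By
\eqref{mor} we can divide $[0,t]$ into at most $C/\eps$ intervals $I$ such that
\[
|I|+\int_I\!\int_\HH|E|^2\,dy\,ds\le\eps .
\]
On such an interval $I=[t_0,t_1]$ set
\[
F(z)=f(t_0,Z(t_0,z))+\int_IG(s,Z(s,z))\,ds,\qquad
u(z)=\min_I\jp{V(\cdot,z)} .
\]
As before, $F$ dominates $f$ along characteristics on $I$. Also
$\int Fu^2\le C$ by \eqref{energy}, and $\|F\|_*<\infty$ by Step 2. We write
$F=\int_0^\infty\gamma_\lambda\,d\lambda$, where
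\[
\gamma_\lambda=\min(\omega,\eps^2F)\quad(\lambda<\eps^{-2}),\qquad
\gamma_\lambda=\omega\,\one_{\{F>\lambda\omega\}}\quad(\lambda\ge\eps^{-2}).
\]
Every layer satisfies $\gamma_\lambda\le\min(\omega,\eps^2F)$. With
$\mu_\lambda=\int\gamma_\lambda$, it follows that
\begin{equation}\label{layers2}
\int\gamma_\lambda u\le C\eps\mu_\lambda^{1/2},\qquad
\int_0^\infty\mu_\lambda^{1/p}\,d\lambda\le C\eps^{-2}+\|F\|_* .
\end{equation}

Fix a layer $\gamma$ of mass $\mu$. We apply Proposition \ref{strichartz} with
$d=2$ and $d\sigma=\gamma\,dz$ to the projections $\xi=(r,x_3)$ of the
characteristics. For $\ell\ne0$ these avoid the axis and solve
\[
\ddot r=\ell^2/r^3+E_r,\qquad \ddot x_3=E_3 .
\]
The centrifugal term is positive, so its integral over $I$ is at most
$2\max_I|V|+\int_I|E|$. Hence
$\max_I|\dot\xi|+\int_I|\ddot\xi|\le C(u+\int_I|E|)$. Since
$dx\,dv=dy\,dv_r\,dv_3\,d\theta\,d\ell$ and $\gamma\le\omega$, we may take
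$B=CJ$. The projected density is $\varrho=2\pi r\rho[\gamma]$.

Let $W=\int_I\int_\HH\varrho^{5/2}$, which is finite by the proposition.
H\"older's inequality gives
$\int_I\int_\HH\varrho^2\le(\eps\mu)^{1/3}W^{2/3}$. Therefore
\[
W\le CJ\mu^{1/2}\Big(\int\gamma u+\int_I\!\int_\HH|E|\varrho\Big)
\le CJ\eps\mu+CJ(\eps\mu)^{2/3}W^{1/3},
\]
and so $W\le CJ^{3/2}\eps\mu$. We now use \eqref{lor1}, with the exponents $p$
and $5/2$ and with $\Lambda=J$:
\[
\int_I\|\varrho\|_{p,1}^p\,ds\le CJ^{p-1}\eps\mu+CJ^{p-5/2}W
\le CJ^{p-1}\eps\mu .
\]
Summing the layers by means of \eqref{layers2}, we obtain
\begin{equation}\label{short}
\|r\rho\|_{L^p(I;L^{p,1}(\HH))}
\le C\eps^{1/p}J^{1/p'}\big(\eps^{-2}+\|F\|_*\big).
\end{equation}

\smallskip
\emph{Step 4. Iteration.} By \eqref{source}, \eqref{short} and H\"older's
inequality in time,
\[
\|F\|_*\le\|f(t_0)\|_*+1+C\eps J^{1/p'}\big(\eps^{-2}+\|F\|_*\big).
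\]
Choose $\eps=cJ^{-1/p'}$ with a small constant $c$. Then
\[
\|f(t_1)\|_*\le\|F\|_*\le2\|f(t_0)\|_*+3\eps^{-2}.
\]
There are at most $C/\eps$ intervals, so $\|F\|_*\le\exp(CJ^{1/p'})$ on each of
them. We insert this in \eqref{short}, sum over the intervals, and use
\eqref{HLS2} and \eqref{J}. Since $1/p'=5/9$, the result is
\[
\log\EE\le C(1+\log\EE)^{5/9}.
\]
Hence $\EE\le C$.
\end{proof}

Without symmetry we only have the following bound. It relies on the positive
form of the Coulomb stress found in \cite{Se2}.

\begin{proposition}\label{fourthirds}
Assume \eqref{H0}, with the repulsive sign, and $T^*<\infty$. Then
$\|f(t)\|_{L^{4/3}}+\|\rho\|_{L^{4/3}_{t,x}}\le C$ for all $t<T^*$.
\end{proposition}

\begin{proof}
The tensor
\[
\mathcal T(x)=\frac1{8\pi}\int\frac{\zeta\otimes\zeta}{|\zeta|^3}
\int_0^1\rho(x-\tau\zeta)\,\rho(x+(1-\tau)\zeta)\,d\tau\,d\zeta
\]
is integrable and positive semi-definite. On the product of densities
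$\zeta\cdot\nabla_x$ acts as $-\partial_\tau$, so $\Div\mathcal T=-\rho E$. Add
$\mathcal T$ to the spatial block of $\int(1,v)\otimes(1,v)f\,dv$. The sum has
space-time divergence $(0,\int v(G-\nu f)\,dv)$. We restrict it to $(0,t)$ and
apply \eqref{serre}, \eqref{cov} and \eqref{energy}. This gives
$\int_0^t\int\rho^{4/3}\Theta\le C$, where $\Theta$ is computed from
$f(s,x,\cdot)$. Where $\Theta\le1$ we use the inequality in \eqref{cov} with
$q=4/3$, and we find
\[
\int_0^t\!\!\int\rho^{4/3}\le C+C\int_0^t\!\!\iint f^{4/3}.
\]
Since $\frac d{dt}\iint f^{4/3}\le C\iint f^{4/3}+C\int\rho^{4/3}$, Gronwall's
inequality completes the proof.
\end{proof}

\section*{Conclusions and open questions}

We have shown that the three dimensional Boltzmann--Poisson system has global
classical solutions for large data in two situations. The first is that of
collision frequencies of order at most $|v|^{-1}$, with no further restriction.
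The second is that of bounded frequencies, with repulsive force and axial
symmetry. In both, a Strichartz estimate on level sets replaces the missing
maximum principle.

The main remaining question is that of a constant frequency, with repulsive
force and no symmetry. By Theorem \ref{thm2} and Proposition \ref{fourthirds},
it amounts to raising the space-time integrability of $\rho$ from $4/3$ to
$3/2$.

A second question concerns the attractive force. We do not know whether the
threshold $\kappa=1$ reflects a collapse in finite time for smaller $\kappa$,
or only a limit of the method.

Finally, semiconductor devices occupy bounded domains. Since our estimates do
not use the regularity of the characteristic flow quantitatively, it would be
natural to try them on the boundary value problem of \cite{MT}.

\end{document}
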